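\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Rec}{\mathcal{R}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Monotonicity with an optimal remainder]{Monotonicity of a relative R\'enyi entropy with an optimal remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every order $1/2<\alpha<\infty$ and every positive, trace preserving map, we bound the error of Petz recovery by the loss of sandwiched R\'enyi entropy. The bounds do not depend on the dimension, and their dependence on the loss is optimal, already for quantum channels. We also extend monotonicity under positive maps to all standard and all optimized $f$-divergences in their usual classes of functions $f$.
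\end{abstract}

\maketitle

Frank and Lieb \cite{FL} proved that the sandwiched R\'enyi entropy of order $\alpha\geq 1/2$ cannot increase under a completely positive, trace preserving map. It has since been shown that positivity of the map is enough and that, for $1/2<\alpha<\infty$, equality allows one to undo the map on the two states. In this paper we find the optimal rate at which approximate equality implies approximate reversibility by the Petz map. We also show that positivity is enough for the whole class of $f$-divergences to which the sandwiched entropy belongs.

All Hilbert spaces are finite-dimensional. Let $\rho,\sigma$ be density matrices, with the support of $\rho$ contained in that of $\sigma$. Powers and logarithms are taken on supports. The \emph{sandwiched R\'enyi entropy} \cite{ML,WWY} is
$$
D_\alpha(\rho\|\sigma)=\frac{\log Q}{\alpha-1}\,,\qquad
Q=\tr\left(\sigma^{(1-\alpha)/(2\alpha)}\rho\,\sigma^{(1-\alpha)/(2\alpha)}\right)^\alpha ,
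$$
for $\alpha\neq1$, and $D_1(\rho\|\sigma)=\tr\rho(\log\rho-\log\sigma)$. Throughout, $\E$ is a \emph{positive}, trace preserving linear map between matrix algebras, and $\E^*$ is its adjoint. We call $\E$ a channel if it is completely positive. We write
$$
\rho_0=\E(\rho)\,,\qquad \sigma_0=\E(\sigma)\,,\qquad
\Delta=D_\alpha(\rho\|\sigma)-D_\alpha(\rho_0\|\sigma_0)\,.
$$
The \emph{Petz recovery map} \cite{P2},
$$
\Rec_\sigma(X)=\sigma^{1/2}\,\E^*\!\left(\sigma_0^{-1/2}X\sigma_0^{-1/2}\right)\sigma^{1/2}\,,
$$
is positive, preserves the trace of operators on the support of $\sigma_0$, and maps $\sigma_0$ to $\sigma$. The symbols $C_\alpha,c_\alpha$ denote positive constants that depend only on $\alpha$, and $C$ denotes a universal constant. Their values may change from line to line.

Our first two theorems give a remainder for the inequality $\Delta\geq0$ and show that it has the right size.

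\begin{theorem}[Stability]\label{stab}
Let $1/2<\alpha<\infty$ and $\rho\leq\lambda\sigma$. Then for every positive, trace preserving map $\E$ we have $\Delta\geq 0$ and
\begin{equation}\label{eq:main}
\|\rho-\Rec_\sigma(\rho_0)\|_1\leq C_\alpha
\begin{cases}
\lambda^{1-\alpha}\,\Delta^{\alpha/2} & \text{if}\ 1/2<\alpha<1\,,\\
\sqrt{\Delta\log(2+\lambda/\Delta)} & \text{if}\ \alpha=1\,,\\
\lambda^{1-1/\alpha}\,\Delta^{1/2} & \text{if}\ 1<\alpha\leq2\,,\\
\lambda^{1-1/\alpha}\,\Delta^{1/\alpha} & \text{if}\ 2\leq\alpha<\infty\,,
\end{cases}
\end{equation}
where the right side is understood to vanish if $\Delta=0$.
\end{theorem}

For $\alpha\neq1$ this says that
$$
D_\alpha(\rho\|\sigma)\geq D_\alpha(\E(\rho)\|\E(\sigma))
+c_{\alpha,\lambda}\,\|\rho-\Rec_\sigma(\E(\rho))\|_1^{\max\{2/\alpha,\,2,\,\alpha\}}\,.
$$

\begin{theorem}[Optimality]\label{opt}
Let $1/2<\alpha<\infty$. In each of the following statements $\E$ is a channel.
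\begin{enumerate}
\item[(a)] There is a sequence of triples $(\rho,\sigma,\E)$ with $\rho\leq4\sigma$ and $0<\Delta\to0$ along which the reverse of \eqref{eq:main} holds, with $\lambda=4$ and with $c_\alpha$ in place of $C_\alpha$.
\item[(b)] If $\alpha=1$, then for every integer $N\geq1$ there is a triple with $\rho\leq4^{N+1}\sigma$, $\Delta\leq C/N$ and $\|\rho-\Rec_\sigma(\rho_0)\|_1\geq1/8$.
\item[(c)] If $\alpha\neq1$, there is a sequence of triples with $\Delta\to0$ such that
$\|\rho-\Rec(\rho_0)\|_1+\|\sigma-\Rec(\sigma_0)\|_1\geq1/3$ for every positive, trace preserving map $\Rec$.
\end{enumerate}
\end{theorem}

Thus $\lambda$ cannot be removed from \eqref{eq:main} for any $\alpha$. In particular, the loss of relative entropy alone gives no dimension-free control of the error of $\Rec_\sigma$. For $\alpha\neq1$ a different recovery map does not help either. For $\alpha=1$ it does.

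\begin{corollary}\label{cor}
Let $\alpha=1$ and $\omega=(\rho+\sigma)/2$. Then for every positive, trace preserving map $\E$,
$$
\|\rho-\Rec_\omega(\rho_0)\|_1=\|\sigma-\Rec_\omega(\sigma_0)\|_1\leq C\sqrt{\Delta\log(2+2/\Delta)}\,.
$$
\end{corollary}

Our third theorem extends the monotonicity itself. For positive definite density matrices $\rho,\sigma,\eta$ and a function $f$ on $(0,\infty)$ let
$$
S_f(\rho\|\sigma;\eta)=\left\langle\rho^{1/2},f(L_\sigma R_\eta^{-1})\rho^{1/2}\right\rangle .
$$
Here $L$ and $R$ are left and right multiplication and $\langle X,Y\rangle=\tr X^*Y$. Petz's \emph{standard $f$-divergence} \cite{P1} is $S_f(\rho\|\sigma;\rho)$. Wilde's \emph{optimized $f$-divergence} \cite{Wi} is $\widetilde S_f(\rho\|\sigma)=\sup_\eta S_f(\rho\|\sigma;\eta)$.

\begin{theorem}[Monotonicity of $f$-divergences]\label{fdiv}
Let $\E$ be positive and trace preserving, and let $\rho,\sigma,\rho_0,\sigma_0$ be positive definite.
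\begin{enumerate}
\item[(a)] If $f$ is operator convex, then $S_f(\rho\|\sigma;\rho)\geq S_f(\rho_0\|\sigma_0;\rho_0)$.
\item[(b)] If $f$ is operator monotone decreasing, then $\widetilde S_f(\rho\|\sigma)\geq\widetilde S_f(\rho_0\|\sigma_0)$.
\end{enumerate}
\end{theorem}

For $f(x)=\pm x^{(1-\alpha)/\alpha}$, with the sign of $\alpha-1$, one has $\widetilde S_f=\pm Q^{1/\alpha}$ \cite{Wi}. The theorem of Frank and Lieb is therefore a special case of part (b).

Monotonicity of $D_\alpha$ under positive maps is due to M\"uller-Hermes and Reeb \cite{MR} for $\alpha\geq1$, following Beigi \cite{Be}, and to Jen\v cov\'a \cite{J2} for $1/2\leq\alpha<1$. The cases of equality were found for channels in \cite{P2,J1,J2}, and for positive maps by van Luijk and Wilming \cite{LW}; see also \cite{JvL}. Whether approximate equality implies approximate recovery for positive maps was posed as an open problem in \cite{LW}. Theorem \ref{stab} and Corollary \ref{cor} show that it does, with dimension-free bounds.

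For channels, quantitative bounds for the Petz map begin with Carlen and Vershynina \cite{CV}. The closest predecessor of Theorem \ref{stab} is the work of Gao and Wilde \cite{GW}. For $\alpha\neq1$ they obtain powers of the loss below $(1-|1-1/\alpha|)/2$, which is smaller than the exponent in \eqref{eq:main} for every $\alpha\neq 1$. The case $\alpha=2$ was studied in \cite{CS,Bt}. For $\alpha=1$ and channels, the rate $\sqrt{\Delta\log(1/\Delta)}$ goes back to \cite{GW}, and Yang \cite{Ya} recently replaced the logarithm by spectral quantities such as the number of distinct eigenvalues. At $\alpha=1$ our contribution is thus the passage to positive maps and the proof that the logarithm is needed when only $\lambda$ is known. Theorem \ref{opt}(b) strengthens Bhattacharya's counterexample \cite{Bt} to a conjectured fidelity bound for the Petz map.

For channels, Theorem \ref{fdiv} is due to Petz \cite{P1} and Wilde \cite{Wi}. For positive maps we know of earlier proofs only for special $f$, such as logarithms and powers \cite{MR,J2,HJ}; see \cite{HMT} for the status of other quantum $f$-divergences.

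One question remains open. For channels and $\alpha=1$, an average of rotated Petz maps recovers $\sigma$ exactly and recovers $\rho$ with fidelity $\|\rho^{1/2}\Rec(\rho_0)^{1/2}\|_1^2\geq e^{-\Delta}$ \cite{FR,JRSWW}. We do not know whether every positive map has a positive recovery map with these properties. Corollary \ref{cor} falls short of this by a logarithm, and it recovers $\sigma$ only approximately.

\bigskip

We begin with Theorem \ref{stab}. Since $\E$ maps operators on the support of $\sigma$ to operators on the support of $\sigma_0$, we may restrict to these supports. Replacing $\rho$ by $(1-\epsilon)\rho+\epsilon\sigma$ preserves the bound $\rho\leq\lambda\sigma$. By continuity we may therefore assume that $\rho,\sigma,\rho_0,\sigma_0$ are positive definite.

Two standard facts about the positive unital map $\E^*$ will be used \cite[Section 2.3]{Bh}. It is a contraction in operator norm (Russo--Dye), and it satisfies Choi's inequality $\E^*(H)^{-1}\leq\E^*(H^{-1})$ for $H>0$. By duality, positive, trace preserving maps contract the trace norm of arbitrary matrices.

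Put $\kappa=|1-1/\alpha|\in[0,1)$ and introduce the density matrix
$$
\tau=Q^{-1}\left(\sigma^{(1-\alpha)/(2\alpha)}\rho\,\sigma^{(1-\alpha)/(2\alpha)}\right)^\alpha .
$$
For $\alpha=1$ this means $Q=1$ and $\tau=\rho$. Define $Q_0$ and $\tau_0$ in the same way from $\rho_0,\sigma_0$, and let
$$
G(z)=\sigma^{z/2}\,\E^*\!\left(\sigma_0^{-z/2}\tau_0^{z}\sigma_0^{-z/2}\right)\sigma^{z/2}\,.
$$
This function is entire and bounded on vertical strips. Analytic families of this kind were used in \cite{Be,J1,JL}, and Poisson integrals over the boundary of a strip in \cite{JRSWW,Ya}. The next proposition says that $\Delta$ controls the difference between $G(z)$ and $\tau^z$. It does not involve $\lambda$.

\begin{proposition}\label{key}
For $1/2<\alpha<\infty$,
\begin{equation}\label{eq:bdry}
\int_\R e^{-\pi|t|}\,\left\|G(1+it)-\tau^{1+it}\right\|_1^2\,dt\leq C_\alpha\Delta\,.
\end{equation}
In particular, $\Delta\geq0$. If $\alpha>1$, then also
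\begin{equation}\label{eq:int}
\left\|G(1/\alpha)-\tau^{1/\alpha}\right\|_\alpha\leq C_\alpha\,\Delta^{1/\max\{2,\alpha\}}\,.
\end{equation}
\end{proposition}

The recovery error is read off at $z=1/\alpha$. This point lies inside the strip $0\leq\re z\leq1$, on its boundary or outside it, according as $\alpha>1$, $\alpha=1$ or $\alpha<1$. This explains the change of behavior at $\alpha=1$ in \eqref{eq:main}.

\begin{proof}[Proof of Theorem \ref{stab} given Proposition \ref{key}]
Let $K(z)=\sigma^{(1-z)/2}\tau^z\sigma^{(1-z)/2}$, define $K_0(z)$ likewise from $\sigma_0,\tau_0$, and put
$$
F(z)=\Rec_\sigma(K_0(z))-K(z)=\sigma^{(1-z)/2}\left(G(z)-\tau^z\right)\sigma^{(1-z)/2}\,.
$$
We have $K(1/\alpha)=Q^{-1/\alpha}\rho$ and $K_0(1/\alpha)=Q_0^{-1/\alpha}\rho_0$. Hence
$Q^{1/\alpha}F(1/\alpha)=c\,\Rec_\sigma(\rho_0)-\rho$ with $c=(Q/Q_0)^{1/\alpha}$. Taking the trace gives $|c-1|\leq Q^{1/\alpha}\|F(1/\alpha)\|_1$, and so
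\begin{equation}\label{eq:err}
\|\rho-\Rec_\sigma(\rho_0)\|_1\leq2\,Q^{1/\alpha}\,\|F(1/\alpha)\|_1\,.
\end{equation}

If $\alpha>1$, H\"older's inequality and $\tr\sigma=1$ give $\|F(1/\alpha)\|_1\leq\|G(1/\alpha)-\tau^{1/\alpha}\|_\alpha$. Moreover, $Q^{1/\alpha}=e^{\kappa D_\alpha(\rho\|\sigma)}\leq\lambda^\kappa$, because $D_\alpha$ is non-decreasing in $\alpha$ and its limit at infinity is at most $\log\lambda$ \cite{ML}. The claim now follows from \eqref{eq:err} and \eqref{eq:int}.

Let $\alpha\leq1$. Then $Q\leq Q_0\leq1$ by monotonicity. We first estimate $F$ on two more vertical lines. By H\"older's inequality,
$$
\|K(x+it)\|_1\leq\tr\tau^x\sigma^{1-x}\,,
$$
which equals $1$ for $x=0$. With $\Lambda=\lambda Q^{-1/\alpha}$, the hypothesis $\rho\leq\lambda\sigma$ reads $\tau^{1/\alpha}\leq\Lambda\sigma^{1/\alpha}$. Thus $\sigma^{-1/\alpha}\leq\Lambda\tau^{-1/\alpha}$ and $\tr\tau^{1+1/\alpha}\sigma^{-1/\alpha}\leq\Lambda$. The same bounds hold for $K_0$, since $\rho_0\leq\lambda\sigma_0$ and $Q_0\geq Q$. As $\Rec_\sigma$ contracts the trace norm, we obtain
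\begin{equation}\label{eq:lines}
\|F(it)\|_1\leq2\,,\qquad\|F(1+1/\alpha+it)\|_1\leq2\Lambda\,.
\end{equation}

Choose a unitary $W$ with $\tr WF(1/\alpha)=\|F(1/\alpha)\|_1$ and let
$$
u(z)=e^{(z-1/\alpha)^2}\,\tr WF(z)\,.
$$
The function $\tr WF(z)$ is a finite linear combination of exponentials $e^{sz}$ with $s\in\R$. Hence $u(z)=\int_\R e^{sz}v(s)\,ds$, where $v$ is a finite linear combination of Gaussians. By Plancherel's theorem,
$$
M(x)^2:=\int_\R e^{2sx}|v(s)|^2\,ds=\frac1{2\pi}\int_\R|u(x+it)|^2\,dt\,.
$$
Since $\|F(1+it)\|_1=\|G(1+it)-\tau^{1+it}\|_1$, the bounds \eqref{eq:bdry} and \eqref{eq:lines} imply
$$
M(0)\leq C\,,\qquad M(1)\leq C_\alpha\sqrt\Delta\,,\qquad M(1+1/\alpha)\leq C\Lambda\,.
$$
We now apply the Schwarz inequality to pieces of the integral in
$$
\|F(1/\alpha)\|_1=u(1/\alpha)\leq\int_\R e^{s/\alpha}|v(s)|\,ds\,.
$$

If $\alpha<1$, then $1/\alpha=1+\kappa$ with $\kappa>0$. Splitting the integral at $S\in\R$ gives
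$$
\|F(1/\alpha)\|_1\leq\frac{e^{\kappa S}}{\sqrt{2\kappa}}\,M(1)+\frac{e^{-S}}{\sqrt2}\,M(1+1/\alpha)
\leq C_\alpha\left(\sqrt\Delta\,e^{\kappa S}+\Lambda e^{-S}\right).
$$
The choice $e^S=(\Lambda/\sqrt\Delta)^\alpha$ yields the bound $C_\alpha\Lambda^{1-\alpha}\Delta^{\alpha/2}$. We conclude by \eqref{eq:err}, because $Q^{1/\alpha}\Lambda^{1-\alpha}=Q\lambda^{1-\alpha}\leq\lambda^{1-\alpha}$.

If $\alpha=1$, then $\Lambda=\lambda\geq1$. We may assume $\Delta\leq1$, since the left side of \eqref{eq:main} is at most $2$. Splitting the integral at $\pm S$, with $S>0$, gives
$$
\|F(1)\|_1\leq\sqrt{2S}\,M(1)+\frac{e^{-S}}{\sqrt2}\left(M(0)+M(2)\right)\leq C\left(\sqrt{S\Delta}+\lambda e^{-S}\right),
$$
and we take $S=\log(2+\lambda/\Delta)$. If $\Delta=0$, we let $S\to\infty$ in both cases.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We may again assume that $\sigma$ and $\sigma_0$ are positive definite. Let $X=\sigma-\rho$ and, for a positive definite density matrix $\eta$, let
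$$
I_\eta(X)=\int_0^\infty\tr X(\eta+s)^{-1}X(\eta+s)^{-1}\,ds\,.
$$
Since $\tr X=0$, we have $D_1(\eta+\epsilon X\|\eta)=\frac12\epsilon^2I_\eta(X)+O(\epsilon^3)$. Monotonicity of $D_1$ therefore gives $I_\eta(X)\geq I_{\E(\eta)}(\E(X))$. Differentiating the logarithm and writing $\rho=(\rho+rX)-rX$, we find
$$
\frac{d}{dr}\,D_1(\rho\|\rho+rX)=r\,I_{\rho+rX}(X)\,,\qquad0<r\leq1\,,
$$
and the same identity holds for the images under $\E$. So the entropy loss of the pair $(\rho,\rho+rX)$ is non-decreasing in $r$. In particular, the loss of $(\rho,\omega)$ is at most $\Delta$. We apply Theorem \ref{stab} to this pair with $\lambda=2$ and use that $x\log(2+2/x)$ is increasing. The two errors are equal because $\Rec_\omega(\E(\omega))=\omega$.
\end{proof}

The proof of Proposition \ref{key} rests on two lemmas. Let $\Sigma=\{0\leq\re z\leq1\}$ and
$$
h(z)=1-\re\tr\tau^{1-z}G(z)\,.
$$
The first lemma relates this harmonic function to the entropy loss.

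\begin{lemma}\label{loss}
For $z\in\Sigma$ we have $\|G(z)\|_{1/\re z}\leq1$ and $h(z)\geq0$. If $\alpha\neq1$, then $h(\kappa)\leq\kappa\Delta$. If $\alpha=1$, then $h(\theta)/\theta\to\Delta$ as $\theta\downarrow0$.
\end{lemma}

The second lemma takes over the role that a Stinespring dilation plays for channels. It is a variant of an inequality of Haagerup and Pisier \cite{HP}, and we prove it by their method of factorization.

\begin{lemma}\label{hardy}
Let $P$ be a bounded, continuous, square matrix valued function on $\Sigma$ that is analytic in the interior and satisfies $\|P\|_1\leq1$ on $\partial\Sigma$. Let $\mu$ be the harmonic measure of $\Sigma$ at a point $\theta\in(0,1)$. Then
$$
\int_{\partial\Sigma}\|P-P(\theta)\|_1^2\,d\mu\leq4\left(1-\re\tr P(\theta)\right).
$$
\end{lemma}

\begin{proof}[Proof of Proposition \ref{key} given Lemmas \ref{loss} and \ref{hardy}]
Let
$$
P(z)=\tau^{(1-z)/2}\,G(z)\,\tau^{(1-z)/2}\,.
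$$
Then $1-\re\tr P=h$, and $\|P\|_1\leq1$ on $\Sigma$ by Lemma \ref{loss} and H\"older's inequality. Fix $\theta\in(0,1)$. The harmonic measure $\mu$ gives mass $1-\theta$ to the line $\ell_0=\{\re z=0\}$ and mass $\theta$ to the line $\ell_1=\{\re z=1\}$. Its density on $\ell_1$ is
$$
\frac{\sin\pi\theta}{2(\cosh\pi t+\cos\pi\theta)}\geq\frac{\sin\pi\theta}{4}\,e^{-\pi|t|}\,.
$$

On $\ell_0$ we have $P=\tau^{1/2}U\tau^{1/2}$ with $\|U\|_\infty\leq1$, and therefore
$$
\|P-\tau\|_1^2\leq\|(U-1)\tau^{1/2}\|_2^2\leq2-2\re\tr\tau U=2h\,.
$$
Since $h\geq0$ and $\int h\,d\mu=h(\theta)$, this and Lemma \ref{hardy} give
$$
(1-\theta)\|P(\theta)-\tau\|_1^2\leq2\int_{\ell_0}\left(\|P-P(\theta)\|_1^2+\|P-\tau\|_1^2\right)d\mu\leq12\,h(\theta)\,.
$$
A second application of Lemma \ref{hardy} yields
$$
\int_{\ell_1}\|P-\tau\|_1^2\,d\mu\leq8\,h(\theta)+2\theta\,\|P(\theta)-\tau\|_1^2\leq\frac{24\,h(\theta)}{1-\theta}\,.
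$$
On $\ell_1$ we have $\|P(z)-\tau\|_1=\|G(z)-\tau^z\|_1$. Thus the left side of \eqref{eq:bdry} is at most
$$
\frac{96\,h(\theta)}{(1-\theta)\sin\pi\theta}\,.
$$
We obtain \eqref{eq:bdry} from Lemma \ref{loss} by taking $\theta=\kappa$ if $\alpha\neq1$, and by letting $\theta\downarrow0$ if $\alpha=1$.

Now let $\alpha>1$. Both $\kappa$ and $1/\alpha$ are interior points of $\Sigma$, so Harnack's inequality gives $h(1/\alpha)\leq C_\alpha h(\kappa)\leq C_\alpha\Delta$. The matrices $X=\tau^{1/\alpha}$ and $Y=G(1/\alpha)$ satisfy $\|X\|_\alpha,\|Y\|_\alpha\leq1$. For such matrices the uniform convexity of the Schatten norms \cite{BCL} states that
$$
c_\alpha\|X-Y\|_\alpha^{\max\{2,\alpha\}}\leq1-\left\|\tfrac12(X+Y)\right\|_\alpha\,.
$$
By H\"older's inequality, $\|\frac12(X+Y)\|_\alpha\geq\frac12\tr\tau^{1-1/\alpha}(X+Y)=1-\frac12h(1/\alpha)$. This proves \eqref{eq:int}.
\end{proof}

We next prove the two lemmas.

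\begin{proof}[Proof of Lemma \ref{loss}]
Up to unitary factors, $G(it)$ is the image of a unitary under $\E^*$, and $G(1+it)$ is the image of $\sigma_0^{-it/2}\tau_0^{1+it}\sigma_0^{-it/2}$ under $\Rec_\sigma$. Hence $\|G(it)\|_\infty\leq1$ and $\|G(1+it)\|_1\leq1$. The three lines theorem for Schatten norms (see \cite{Be}) gives $\|G(z)\|_{1/\re z}\leq1$ on $\Sigma$. H\"older's inequality then gives $h\geq0$.

Let $g(z)=\tr\tau^{1-z}G(z)$, which is real for real $z$. If $\alpha=1$, then $g(0)=1$ and
$$
g'(0)=\tr\rho(\log\sigma-\log\rho)+\tr\rho_0(\log\rho_0-\log\sigma_0)=-\Delta\,.
$$
For $\alpha\neq1$ it suffices to show that $g(\kappa)\geq e^{-\kappa\Delta}$. Put $H=\sigma_0^{-\kappa/2}\tau_0^\kappa\sigma_0^{-\kappa/2}$, so that $G(\kappa)=\sigma^{\kappa/2}\E^*(H)\sigma^{\kappa/2}>0$.

If $\alpha>1$, then $\rho=Q^{1/\alpha}\sigma^{\kappa/2}\tau^{1-\kappa}\sigma^{\kappa/2}$, and similarly for $\rho_0$. Therefore
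$$
g(\kappa)=Q^{-1/\alpha}\tr\rho_0H=(Q_0/Q)^{1/\alpha}=e^{-\kappa\Delta}\,.
$$
If $\alpha<1$, then $\rho=Q^{1/\alpha}\sigma^{-\kappa/2}\tau^{1+\kappa}\sigma^{-\kappa/2}$, and similarly for $\rho_0$. By Choi's inequality,
$$
\tr\tau^{1+\kappa}G(\kappa)^{-1}=Q^{-1/\alpha}\tr\rho\,\E^*(H)^{-1}\leq Q^{-1/\alpha}\tr\rho_0H^{-1}=(Q_0/Q)^{1/\alpha}=e^{\kappa\Delta}\,.
$$
The Schwarz inequality gives $1=(\tr\tau)^2\leq g(\kappa)\,\tr\tau^{1+\kappa}G(\kappa)^{-1}$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{hardy}]
After a conformal change of variables, $P$ is a bounded analytic $n\times n$ matrix function on the unit disk, $\theta=0$, and $\mu$ is normalized arc length. Let $\delta=1-\re\tr P(0)$ and $\epsilon>0$.

The Wiener--Masani theorem \cite{WM} states that a measurable matrix function on the circle which lies between two positive constants equals $b^*b$ almost everywhere, where $b$ and $b^{-1}$ are bounded and analytic in the disk. We apply it to $|P|+\epsilon$ and put $a=Pb^{-1}$. Then $P=ab$, and almost everywhere on the circle
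$$
\|b\|_2^2\leq1+n\epsilon\,,\qquad\|a\|_2^2=\tr|P|^2(|P|+\epsilon)^{-1}\leq1\,.
$$
Consequently,
$$
\int\|a^*-b\|_2^2\,d\mu\leq2+n\epsilon-2\re\int\tr ab\,d\mu=2\delta+n\epsilon\,.
$$
Since $a$ and $b$ are analytic, the functions $a^*-a(0)^*$, $b-b(0)$ and $a(0)^*-b(0)$ are mutually orthogonal in $L^2(\mu)$. Hence
$$
\int\left(\|a-a(0)\|_2^2+\|b-b(0)\|_2^2\right)d\mu\leq2\delta+n\epsilon\,.
$$
Finally, $P-P(0)=(a-a(0))\,b+a(0)\,(b-b(0))$ and $\|a(0)\|_2\leq1$, so
$$
\|P-P(0)\|_1^2\leq(2+n\epsilon)\left(\|a-a(0)\|_2^2+\|b-b(0)\|_2^2\right).
$$
We integrate and let $\epsilon\to0$.
\end{proof}

This completes the proof of Theorem \ref{stab}. Its optimality is shown by explicit examples.

\begin{proof}[Proof of Theorem \ref{opt}]
We first prove (a) for $\alpha>1$, using diagonal matrices and letting $\epsilon\to0$. For $1<\alpha\leq2$ take $\rho=\diag(\frac12+\epsilon,\frac12-\epsilon)$, $\sigma=\diag(\frac12,\frac12)$ and $\E=\tr$. The recovery error is $2\epsilon$, and $\Delta\sim2\alpha\epsilon^2$. For $\alpha>2$ take $\rho=\diag(\epsilon,0,1-\epsilon)$ and $\sigma=\diag(\frac14,\frac14,\frac12)$, and let $\E$ be the channel
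\begin{equation}\label{eq:merge}
X\mapsto\diag(X_{11}+X_{22},X_{33})\,.
\end{equation}
The error is $\epsilon$. Since $Q-Q_0=(4^{\alpha-1}-2^{\alpha-1})\epsilon^\alpha$ and $Q_0\to2^{\alpha-1}$, we have $\Delta\sim c_\alpha\epsilon^\alpha$.

The rest of (a), and (b), come from a single construction. Let $A>0$ be an $N\times N$ matrix with $\tr A\leq1/3$, let $\phi\in\C^N$ be a unit vector, and let $a=\langle\phi,A\phi\rangle$. On $\C e\oplus\C^N\oplus\C e'$, with unit vectors $e,e'$, define
$$
\sigma=(1-\tr A-a)\oplus A\oplus a\,,\qquad
\rho=|\psi\rangle\langle\psi|\,,\qquad\psi=\sqrt{1-\epsilon}\,e+\sqrt\epsilon\,\phi\,,
$$
where $0<\epsilon\leq1/2$. Then $\rho\leq\lambda\sigma$ with $\lambda=\langle\psi,\sigma^{-1}\psi\rangle\leq3+\epsilon\|A^{-1}\|_\infty$. Let $\E$ be the channel with output space $\C e\oplus\C^N$ whose two Kraus operators are the projection onto this space and $a^{-1/2}A^{1/2}|\phi\rangle\langle e'|$. Then $\rho_0=|\psi\rangle\langle\psi|$ and
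$$
\sigma_0=(1-\tr A-a)\oplus B\,,\qquad B=A^{1/2}\left(1+|\phi\rangle\langle\phi|\right)A^{1/2}\,.
$$
The definition of $\Rec_\sigma$ gives
$$
\left\langle\phi,\left(\rho-\Rec_\sigma(\rho_0)\right)e\right\rangle=\sqrt{\epsilon(1-\epsilon)}\left(1-\langle\phi,A^{1/2}B^{-1/2}\phi\rangle\right).
$$
Since $|\langle\phi,A^{1/2}B^{-1/2}\phi\rangle|^2\leq\langle\phi,A^{1/2}B^{-1}A^{1/2}\phi\rangle=1/2$, we conclude that
\begin{equation}\label{eq:lower}
\|\rho-\Rec_\sigma(\rho_0)\|_1\geq\sqrt\epsilon/5\,.
\end{equation}
In particular, $\Delta>0$ by Theorem \ref{stab}.

For $\alpha<1$ take $N=1$ and $A=\epsilon\to0$, so that $B=2\epsilon$ and $\lambda\leq4$. Then $Q^{1/\alpha}=\langle\psi,\sigma^\kappa\psi\rangle\to1$ and $Q_0^{1/\alpha}-Q^{1/\alpha}=(2^\kappa-1)\epsilon^{1/\alpha}$. Hence $\Delta\sim c_\alpha\epsilon^{1/\alpha}$, and (a) follows from \eqref{eq:lower}.

For $\alpha=1$ take $A=\diag(4^{-1},\ldots,4^{-N})$ and $\phi=N^{-1/2}(1,\ldots,1)$. By operator concavity of the logarithm,
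\begin{align*}
\Delta=\epsilon\,\langle\phi,(\log B-\log A)\phi\rangle
&\leq\epsilon\int_0^\infty\left\langle\phi,(A+s)^{-1}(B-A)(A+s)^{-1}\phi\right\rangle ds\\
&=\frac{\epsilon}{N^2}\sum_{j,k=1}^N\frac{(j-k)\log2}{\sinh((j-k)\log2)}\leq\frac{C\epsilon}{N}\,,
\end{align*}
where the terms with $j=k$ equal $1$. The choice $\epsilon=1/2$ proves (b). For $\epsilon=4^{-N}$ we have $\lambda\leq4$. Since $x\log(2+4/x)$ is increasing, we also have $\Delta\log(2+4/\Delta)\leq C\epsilon$. Together with \eqref{eq:lower} this proves (a).

For (c) with $\alpha<1$, let $\rho$ be the projection onto $(1,1)/\sqrt2$, let $\sigma=\diag(1-\epsilon,\epsilon)$, and let $\E$ delete the off-diagonal entries. As $\epsilon\to0$, both $Q$ and $Q_0$ tend to $2^{-\alpha}$, while $\|\rho-\sigma\|_1\to\sqrt2$ and $\|\rho_0-\sigma_0\|_1\to1$. For $\alpha>1$ let $\rho=\diag(\frac12,0,\frac12)$ and $\sigma=\diag(\frac14,\frac34-\epsilon,\epsilon)$, and let $\E$ be given by \eqref{eq:merge}. Both $Q$ and $Q_0$ equal $2^{-\alpha}\epsilon^{1-\alpha}+O(1)$, while $\|\rho-\sigma\|_1\to3/2$ and $\|\rho_0-\sigma_0\|_1\to1$. In both cases $\Delta\to0$. Since $\Rec$ contracts the trace norm, the sum of the two recovery errors is at least $\|\rho-\sigma\|_1-\|\rho_0-\sigma_0\|_1$, which exceeds $1/3$ for small $\epsilon$.
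\end{proof}

We come to Theorem \ref{fdiv}. The proofs for channels use the operator Schwarz inequality $\E^*(A_0)^*\E^*(A_0)\leq\E^*(A_0^*A_0)$, which fails for general positive maps. The following lemma repairs it by changing the skew-Hermitian part of $\E^*(A_0)$. It is similar in spirit to St\o rmer's local decomposability of positive maps \cite{St}.

\begin{lemma}\label{schwarz}
Let $\Psi$ be a positive unital map between matrix algebras, let $k_0>0$, and let $A_0$ be invertible. Then there is a matrix $A$ such that $A+A^*=\Psi(A_0+A_0^*)$,
$$
A^*A\leq\Psi(A_0^*A_0)\qquad\text{and}\qquad A\,\Psi(k_0)^{-1}A^*\leq\Psi(A_0k_0^{-1}A_0^*)\,.
$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{fdiv} given Lemma \ref{schwarz}]
Write a given positive definite density matrix on the output space as $\eta_0=\rho_0^{1/2}k_0\rho_0^{1/2}$. Put $k=\E^*(k_0)$ and $\eta=\rho^{1/2}k\rho^{1/2}$. Then $\eta$ is a positive definite density matrix. We consider
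$$
d(f)=S_f(\rho\|\sigma;\eta)-S_f(\rho_0\|\sigma_0;\eta_0)\,,
$$
which is linear in $f$ and vanishes on constants. Since $S_x(\rho\|\sigma;\eta)=\tr\sigma k^{-1}$, Choi's inequality gives $d(x)\leq0$.

Let $f_t(x)=(x+t)^{-1}$ with $t\geq0$. We use the formula
$$
\langle\xi,T^{-1}\xi\rangle=\sup_X\left(2\re\langle\xi,X\rangle-\langle X,TX\rangle\right)
$$
with $\xi=\rho^{1/2}$, $T=L_\sigma R_\eta^{-1}+t$ and $X=A\rho^{1/2}$. It gives
$$
S_{f_t}(\rho\|\sigma;\eta)=\sup_A\left(\tr\rho\,(A+A^*-tA^*A)-\tr\sigma Ak^{-1}A^*\right).
$$
The same formula holds on the output space, where it suffices to take invertible matrices $A_0$. For each $A_0$, Lemma \ref{schwarz} with $\Psi=\E^*$ supplies a matrix $A$ whose value is at least as large. Hence $d(f_t)\geq0$.

We now use the standard integral representations (see \cite{Hi}), in which $\nu$ is a positive measure on $[0,\infty)$. An operator monotone decreasing function has the form
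$$
f(x)=a-bx+\int\left(f_t(x)-f_t(1)\right)d\nu(t)\,,\qquad b\geq0\,.
$$
Thus $d(f)\geq0$, and taking the supremum over $\eta_0$ proves (b).

For (a) take $k_0=1$. Then $\eta_0=\rho_0$, $\eta=\rho$ and $d(x)=0$. An operator convex function has the form
$$
f(x)=a+bx+c(x-1)^2+\int\frac{(x-1)^2}{x+t}\,d\nu(t)\,,\qquad c\geq0\,.
$$
The integrand equals $x-2-t+(1+t)^2f_t(x)$, so $d$ is non-negative on it. Multiplying the integrand by $t$ and letting $t\to\infty$ shows that $d((x-1)^2)\geq0$ as well. Hence $d(f)\geq0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{schwarz}]
Let $(x_j)$ be an orthonormal basis of eigenvectors of $A_0k_0^{-1}A_0^*$, with eigenvalues $c_j>0$, and let $y_j=A_0^*x_j$. Regarding vectors as columns, we have $A_0=\sum_jx_jy_j^*$ and
\begin{gather*}
\sum_jx_jx_j^*=1\,,\qquad\sum_jy_jy_j^*=A_0^*A_0\,,\\
\sum_jc_j\,x_jx_j^*=A_0k_0^{-1}A_0^*\,,\qquad\sum_jc_j^{-1}y_jy_j^*=k_0\,.
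\end{gather*}
For each $j$, the quadratic matrix polynomial $\Psi\left((sx_j+y_j)(sx_j+y_j)^*\right)$ is non-negative for all \emph{real} $s$. By the matrix Fej\'er--Riesz theorem on the line \cite[Chapter 6]{RR}, every such polynomial can be written as $(sU_j+V_j)(sU_j+V_j)^*$ with complex square matrices $U_j,V_j$. Comparing coefficients gives
$$
U_jU_j^*=\Psi(x_jx_j^*)\,,\quad V_jV_j^*=\Psi(y_jy_j^*)\,,\quad U_jV_j^*+V_jU_j^*=\Psi(x_jy_j^*+y_jx_j^*)\,.
$$
Let $A=\sum_jU_jV_j^*$. Then $A+A^*=\Psi(A_0+A_0^*)$. For arbitrary weights $w_j>0$,
$$
\begin{pmatrix}\Psi\big(\sum_jw_j\,x_jx_j^*\big)&A\\A^*&\Psi\big(\sum_jw_j^{-1}y_jy_j^*\big)\end{pmatrix}
=\sum_j\begin{pmatrix}w_j^{1/2}U_j\\w_j^{-1/2}V_j\end{pmatrix}\begin{pmatrix}w_j^{1/2}U_j\\w_j^{-1/2}V_j\end{pmatrix}^{\!*}\geq0\,.
$$
The two inequalities of the lemma follow by taking Schur complements, first with $w_j=1$ and then with $w_j=c_j$.
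\end{proof}

\begin{remark}
The proof of Theorem \ref{stab} gives slightly more than was stated. For $\alpha>1$, the number $\lambda$ in \eqref{eq:main} can be replaced by $e^{D_\alpha(\rho\|\sigma)}$. For $\alpha=1$ it can be replaced by $\tr\rho^2\sigma^{-1}$. Indeed, this quantity is at least $1$ and bounds $\|K(2+it)\|_1$. By Theorem \ref{fdiv}(a) with $f(x)=1/x$, it bounds $\|K_0(2+it)\|_1$ as well. For $\alpha\neq1$ we make no claim that the powers of $\lambda$ in \eqref{eq:main} are optimal.
\end{remark}

\end{document}
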